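\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Discrete maximal operators]{A short proof of the endpoint regularity of \\ discrete maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $M$ be the discrete maximal operator on $\Z^d$, centered or not, that averages over dilates of a convex body. Carneiro and Hughes proved that $f \mapsto \nabla Mf$ is bounded and continuous from $l^1(\Z^d)$ to $l^1(\Z^d)$. We give a short, self-contained proof based on the pointwise estimate
$$|\nabla Mf(n)| \leq C \sum_{m \in \Z^d} \frac{|f(m)|}{(1+|n-m|)^{d+1}}.$$
Summing this estimate gives the boundedness, and dominated convergence gives the continuity.
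\end{abstract}

\section{Introduction}

\subsection{Background}
Kinnunen \cite{Ki} showed that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ when $p>1$. Its continuity on these spaces is due to Luiro \cite{Lu}. The second fact is not a formal consequence of the first, because the gradient of the maximal function does not depend sublinearly on the function.

\smallskip

For $p=1$, Haj\l asz and Onninen \cite[Question 1]{HO} asked whether the $W^{1,1}$-norm of a function controls the $L^1$-norm of the gradient of its maximal function. On the real line the answer is yes, by Tanaka \cite{Ta} and Aldaz and P\'erez L\'azaro \cite{AP} for the non-centered operator and by Kurka \cite{Ku} for the centered one. Positive answers for centered operators in higher dimensions are announced in the recent preprints \cite{Lo, OAI}. The present note is about the lattice version of the question and uses none of these results.

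\subsection{The discrete analogue}
Let $\Omega \subset \R^d$ be a bounded, open, convex set containing the origin. For $x \in \R^d$ and $r \geq 0$, the \emph{ball} with center $x$ and radius $r$, and its number of points, are
$$B(x,r) = \big(x + r\overline{\Omega}\big) \cap \Z^d, \qquad N(x,r) = \# B(x,r).$$
For $f:\Z^d \to \R$ and a non-empty ball, put
$$A_{x,r}f = \frac{1}{N(x,r)} \sum_{m \in B(x,r)} |f(m)|.$$
The centered and non-centered maximal functions at $n \in \Z^d$ are
\begin{equation}\label{def}
Mf(n) = \sup_{r \geq 0} A_{n,r}f, \qquad \widetilde{M}f(n) = \sup_{(x,r):\ n \in B(x,r)} A_{x,r}f.
\end{equation}
With $e_1, \dots, e_d$ the standard basis, we write $\partial_i u(n) = u(n+e_i) - u(n)$ and $\nabla u = (\partial_1 u, \dots, \partial_d u)$. The norm of $l^p(\Z^d)$ is denoted by $\|\cdot\|_p$, and $\|\nabla u\|_1 = \sum_i \|\partial_i u\|_1$. Our aim is a new proof of the following result \cite[Theorem 1]{CH}.

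\begin{theorem}[Carneiro and Hughes]\label{main}
Let $d \geq 1$, and let $M$ and $\widetilde{M}$ be given by \eqref{def}. Each of the maps
\begin{enumerate}
\item[(i)] $f \mapsto \nabla Mf$ (centered case),
\item[(ii)] $f \mapsto \nabla \widetilde{M}f$ (non-centered case)
\end{enumerate}
is bounded and continuous from $l^1(\Z^d)$ to $l^1(\Z^d)$.
\end{theorem}

The original proof of boundedness extends the one-dimensional argument of \cite{BCHP}. It follows the local extrema of $Mf$ along lattice lines and needs a summability lemma that is uniform in their positions. The continuity is then obtained in \cite{CH} from a stability lemma for maximizing radii, the Brezis--Lieb lemma \cite{BL}, and estimates on three regions of $\Z^d$.

\smallskip

The closest earlier work is the simpler proof by Carneiro and Madrid \cite[Theorem 3]{CM}, which also covers fractional operators. They attribute the non-fractional $l^1$ bounds in that theorem to an unpublished manuscript of Carneiro and Rogers. In \cite[\S 2]{CM} the local extrema are gone: the lattice points are sorted by the size of a maximizing radius, and a maximizing ball is compared with a slightly larger ball at a neighboring point. Continuity takes a separate argument \cite[\S 3]{CM}. Madrid \cite{Ma} used the same comparison to find sharp constants for particular sets $\Omega$. For a different, multilinear, operator, Liu, Xue and Yabuta \cite{LXY} proved continuity without the Brezis--Lieb lemma.

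\smallskip

We take the comparison of neighboring balls from these papers, and our key estimate (Lemma \ref{key}) is implicit in the computations of \cite[\S 2]{CM}. It is also a discrete relative of the pointwise gradient bound of Kinnunen and Saksman \cite[Theorem 3.1]{KS} for fractional maximal functions. The simplification comes from bounding the error in the comparison by one summable kernel, which depends neither on the ball nor on $f$. No maximizing ball has to be chosen, the lattice is not decomposed, and one argument treats (i) and (ii). Above all, the kernel provides a summable majorant for the gradient. This reduces the continuity to a few lines, with no tail estimates and no appeal to the Brezis--Lieb lemma.

\medskip

\noindent{\it Remark 1:} In \cite{CH} it is also assumed that $\partial\Omega$ is Lipschitz and contains $e_d$. Neither assumption is needed below. The proof is unchanged if the centers in the definition of $\widetilde{M}$ are required to lie in $\Z^d$.

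\medskip

\noindent{\it Remark 2:} The exponent $d+1$ in Lemma \ref{key} cannot be increased. If $\Omega = (-1,1)^d$ and $f$ is the unit mass at the origin, then $Mf(ke_1) = (2k+1)^{-d}$ for integers $k \geq 0$, so $|\partial_1 Mf(ke_1)|$ is comparable to $(1+k)^{-d-1}$.

\section{Proof of Theorem \ref{main} - Boundedness}

\subsection{Set up}
Replacing $\Omega$ by a dilate only relabels the radii and leaves both operators unchanged. We therefore assume that $K := \overline{\Omega}$ contains $[-1,1]^d$, and we set
$$c = \operatorname{vol}(K)^{1/d} \geq 1, \qquad \lambda = \operatorname{diam} K.$$
Since $K$ is convex, $aK + bK = (a+b)K$ for $a, b \geq 0$.

\smallskip

Let $\M$ be either $M$ or $\widetilde{M}$. Call $(x,r)$ \emph{admissible for $n$} if it occurs in the supremum defining $\M f(n)$. This means $x = n$ in the centered case and $n \in B(x,r)$ in the non-centered case. Let $e \in \{\pm e_1, \dots, \pm e_d\}$. In both cases, if $(x,r)$ is admissible for $n$, then $(x+e, r+1)$ is admissible for $n+e$ (because $0 \in K$), and
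\begin{equation}\label{nest}
n \in B(x,r) \subset B(x+e, r+1)
\end{equation}
(because $-e \in K$).

\smallskip

We need the classical count of lattice points in the form
\begin{equation}\label{count}
c\,(r-1) \leq N(x,r)^{1/d} \leq c\,(r+1) \qquad (x \in \R^d,\ r \geq 0).
\end{equation}
To prove it, let $Q = [-\tfrac12, \tfrac12]^d \subset K$. The set $B(x,r) + Q$ has volume $N(x,r)$ and lies in $x + (r+1)K$, which gives the upper bound. The lower bound is trivial if $r<1$. If $r \geq 1$, each $y \in x + (r-1)K$ has a lattice point in $y + Q \subset x + rK$. Hence $B(x,r) + Q$ contains $x + (r-1)K$, which gives the lower bound.

\subsection{The pointwise estimate}
Let $w(n) = (1+|n|)^{-d-1}$, a summable function on $\Z^d$.

\begin{lemma}\label{key}
There is a constant $C = C(d,\Omega)$ such that, for all $f \in l^1(\Z^d)$, $n \in \Z^d$ and $1 \leq i \leq d$,
$$|\partial_i \M f(n)| \leq Tf(n) := C \sum_{m \in \Z^d} w(n-m)\,|f(m)|.$$
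\end{lemma}

\begin{proof}
Let $(x,r)$ be any pair admissible for $n$, let $e = \pm e_i$, and write
$$N(x,r) = s^d, \qquad N(x+e,r+1) = t^d.$$
By \eqref{nest} we have $1 \leq s \leq t$. By \eqref{count} we have $t - s \leq 3c$ and $r \leq 1 + s/c \leq 2s$. Every $m \in B(x,r)$ thus satisfies $1 + |n-m| \leq 1 + \lambda r \leq (1+2\lambda)s$, and the mean value theorem gives
$$\frac{1}{s^d} - \frac{1}{t^d} \leq \frac{3cd}{s^{d+1}} \leq C_0\, w(n-m), \qquad C_0 = 3cd\,(1+2\lambda)^{d+1}.$$
Multiply by $|f(m)|$, sum over $m \in B(x,r)$, and use the inclusion in \eqref{nest}:
$$A_{x,r}f \leq A_{x+e,r+1}f + C_0\,(w * |f|)(n) \leq \M f(n+e) + C_0\,(w*|f|)(n).$$
Taking the supremum over $(x,r)$, and noting that $\M f \leq \|f\|_\infty < \infty$, we get
$$\M f(n) - \M f(n+e) \leq C_0\,(w*|f|)(n).$$
Apply this to $(n, e_i)$ and to $(n+e_i, -e_i)$ in place of $(n,e)$. Since $w(\cdot + e_i) \leq 2^{d+1} w$, the lemma follows with $C = 2^{d+1}C_0$.
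\end{proof}

\subsection{Conclusion}
Summing Lemma \ref{key} over $n$ yields, for each $i$,
\begin{equation}\label{bound}
\|\partial_i \M f\|_1 \leq \|Tf\|_1 = C\,\|w\|_1\, \|f\|_1.
\end{equation}
This is the boundedness in (i) and (ii).

\section{Proof of Theorem \ref{main} - Continuity}

Fix $f \in l^1(\Z^d)$ and $1 \leq i \leq d$. Given $g \in l^1(\Z^d)$, put
$$\delta = \|f-g\|_1, \qquad \Delta = |\partial_i \M f - \partial_i \M g|.$$
Averages of $|f|$ and $|g|$ over the same ball differ by at most $\|f-g\|_\infty \leq \delta$. Hence $|\M f - \M g| \leq \delta$, and so $\Delta \leq 2\delta$. On the other hand, Lemma \ref{key} gives $\Delta \leq Tf + Tg \leq 2\,Tf + T(f-g)$. Together, these bounds imply
$$\Delta \leq 2\min\{\delta, Tf\} + T(f-g).$$
Summing over $\Z^d$ and using the equality in \eqref{bound}, we find
$$\|\partial_i \M f - \partial_i \M g\|_1 \leq 2\sum_{n \in \Z^d} \min\{\delta, Tf(n)\} + C\,\|w\|_1\,\delta.$$
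Since $Tf$ is a fixed summable function, the right-hand side tends to $0$ as $\delta \to 0$, by dominated convergence. This is the continuity in (i) and (ii), and Theorem \ref{main} is proved. \qed

\end{document}
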